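\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfn}{{\bf n}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ga}{\boldsymbol{\Gamma}}

\begin{document}

\title{Well-posedness and generic regularity for a free boundary problem modeling
necrotic tumors of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Byrne--Chaplain model of a tumor with a necrotic core. The tumor surface moves by a
nonlocal parabolic law of third order, while the surface of the core is the free boundary of an
obstacle problem. Earlier analysis is confined to tumors close to a ball, where the inner surface
stays smooth. We prove that the problem is well posed for every smooth initial tumor, whatever
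singularities its core may have. Our main result is that, for almost every initial tumor, the
inner surface is real analytic at all but countably many times in the life of the solution. The
evolution has no comparison principle and can be perturbed only through its initial value, so the
generic regularity theory for monotone families does not apply to it. We also prove that, below
the critical surface tension, almost no tumor converges to the dormant ball.
\end{abstract}

\section{Introduction}

A tumor fed only through its surface starves at the center once it is large enough, and a core of
dead cells forms there. Greenspan \cite{Gr} described this process by a free boundary problem, and
Byrne and Chaplain \cite{BC} gave the model the form that is now usually studied. Without a
necrotic core, the stability of the spherical dormant state is well understood; see
\cite{CE,FH}. With a core, the radial problem was treated in \cite{CF,Cui1}, and non-radial
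stationary solutions were computed in \cite{Hao}.

In this paper we consider the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\Delta\sigma=f(\sigma),\quad -\Delta p=g(\sigma) &\quad\mbox{in }\Omega(t),\\
\sigma=1,\quad p=\gamma\kappa,\quad V=-\partial_{\bfn}p &\quad\mbox{on }\partial\Omega(t),\\
\Omega(0)=\Omega_0. &
\end{array}\right.
\end{equation}
Here $\Omega(t)\subset\R^n$ is the tumor, $\sigma$ is the nutrient concentration and $p$ is the
pressure. We assume $n\geqslant3$; the biological case is $n=3$. The outward normal, the normal
velocity and the mean curvature of $\partial\Omega(t)$ are $\bfn$, $V$ and $\kappa$, and
$\gamma>0$ is the surface tension. The reaction terms are
\begin{equation}\label{fg}
f(\sigma)=\sigma H(\sigma-\hs),\qquad g(\sigma)=\mu(\sigma-\tilde\sigma)H(\sigma-\hs)-\nu,
\end{equation}
where $H$ is the characteristic function of $(0,\infty)$, $0<\hs<1$, $0<\nu<\mu\hs$ and
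$\tilde\sigma=\hs-\nu/\mu$. The function $u=\sigma-\hs$ solves the obstacle problem
\begin{equation}\label{O}
u\geqslant0,\quad \Delta u=u+\hs\chi_{\{u>0\}}\ \mbox{ in }\Omega,\qquad
u=1-\hs\ \mbox{ on }\partial\Omega .
\end{equation}
We put $K=\{u=0\}$. Its interior is the necrotic core, and we call $\Gamma=\partial K$ the
{\em necrotic interface}. In this notation $g(\sigma)=\mu u-\nu\chi_K$.

The first non-radial analysis of the evolution is due to Cui \cite{Cui2}. For $n=3$ he proved that
$\Gamma$ is smooth, and depends smoothly on $\Omega$, when $\Omega$ is close to a large enough
ball. This turns \eqref{P} into a smooth parabolic equation near the dormant ball $B(0,R_s)$. He
deduced that there is a threshold $\gamma^*>0$ such that this ball is asymptotically stable modulo
translations for $\gamma>\gamma^*$ and unstable for $\gamma<\gamma^*$.

For a general tumor the core may be born, split or change its topology. At such moments $\Gamma$
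is singular, and the reduction to a smooth equation breaks down. Two questions therefore arise.
Does the evolution continue through these singularities? Can they persist, or is $\Gamma$ smooth
at most times? We answer both.

By a {\em solution} we mean a family of bounded smooth domains satisfying \eqref{P} whose
boundaries are, locally in time, normal graphs over a fixed smooth hypersurface $S$, with graph
function of class $C^1$ in $t$ with values in $C^\infty(S)$. Convergence of domains always refers
to graph functions.
\medskip

{\bf Theorem 1.1}\ \ {\em For every bounded smooth domain $\Omega_0$, problem \eqref{P} has a
unique maximal solution $\Omega(t)$, $0\leqslant t<T(\Omega_0)\leqslant\infty$. Moreover:

$(1)$ If $T(\Omega_0)<\infty$, then no sequence $\Omega(t_k)$ with $t_k\to T(\Omega_0)$ converges
in $C^3$ to a bounded $C^3$ domain.

$(2)$ The function $T$ is lower semicontinuous. On compact subintervals of $[0,T)$ the solution
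depends on $\Omega_0$ in a locally Lipschitz way, in each $C^j$ norm of the solution and a
sufficiently strong norm of $\Omega_0$.}
\medskip

Thus only a singularity of the outer surface can stop the evolution.

To state the main result we need a measure on initial tumors. Let $S_0$ be the boundary of
{\em any} bounded smooth domain. Let $\psi_1,\psi_2,\ldots$ span a dense subspace of
$C^\infty(S_0)$, with $\sum_i\|\psi_i\|_{C^j}<\infty$ for every $j$, and with
$\sum_i\|\psi_i\|_{C^0}$ smaller than the width of a tubular neighborhood of $S_0$. Rapidly
decreasing multiples of the eigenfunctions of the Laplacian on $S_0$ are an example. Give
$Q=[-1,1]^{\mathbb N}$ the product of the normalized Lebesgue measures. For $\theta\in Q$, let
$\Omega^\theta(t)$, $0\leqslant t<T(\theta)$, be the maximal solution whose initial surface is the
normal graph of $\sum_i\theta_i\psi_i$ over $S_0$. Let $\Gamma^\theta(t)$ be its necrotic
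interface.
\medskip

{\bf Theorem 1.2}\ \ {\em For almost every $\theta\in Q$ there is a countable, relatively closed
set $\mathcal S(\theta)\subset[0,T(\theta))$ with the following property. For every
$t\in[0,T(\theta))\setminus\mathcal S(\theta)$, the interface $\Gamma^\theta(t)$ is empty or a
compact real analytic hypersurface, and it is the boundary of the necrotic core.}
\medskip

Since $S_0$ and the size of the $\psi_i$ are arbitrary, this conclusion holds for a
$C^\infty$-dense set of initial tumors. There is no restriction on their size or topology, or on
the parameters of the model. The same method gives a global form of Cui's instability theorem.
\medskip

{\bf Theorem 1.3}\ \ {\em Let $n=3$ and $0<\gamma<\gamma^*$. The set of $\theta\in Q$ for which
$T(\theta)=\infty$ and $\Omega^\theta(t)$ converges in $C^6$ to a ball of radius $R_s$ has measure
zero.}
\medskip

The closest earlier results to Theorem 1.2 concern Schaeffer's conjecture \cite{Sch} that
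singular points in the obstacle problem are not generic. For strictly increasing families of
solutions, almost every member was shown to be regular by Monneau \cite{Mo} for $n=2$, by Figalli,
Ros-Oton and Serra \cite{FRS} for $n\leqslant4$, and by Kim \cite{Kim} for $n=5$. For $n=3$ the
singular times of such a family have Hausdorff dimension at most $1/2$ \cite{FRS}. For the planar
Hele-Shaw flow they are countable \cite{FZ}. Space-time singularities of an expanding tumor
without surface tension are described in \cite{CKM}. All these works rely on monotonicity in the
parameter. The core in \eqref{P} can grow in one place while it shrinks in another, and two
ordered tumors need not stay ordered. Moreover, we can only perturb $\Omega_0$, and the
perturbation reaches time $t$ through a flow that has already crossed singular states.

Our proof has three steps. First, $\chi_K$ is a Lipschitz function of $\Omega$ with values in
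$L^1$, an estimate of a familiar type (cf.\ \cite{Bl}). This gives Theorem 1.1. Together with
backward uniqueness \cite{LM}, it also shows that the derivative of the flow with respect to
$\Omega_0$ exists almost everywhere and has dense range at every time. Second, we compare two
solutions of \eqref{O} after moving their singular points to the origin, and we show that their
difference cannot be close to any of the slowly vanishing solutions of the linearized problem.
Third, a dimension count of Sard type finishes the proof. The second step rests on a three-ball
iteration and on a weighted inequality of Carleman type. The idea of counting slowly vanishing
solutions of a linearized equation is known for minimal hypersurfaces \cite{LW}. Our Runge
approximation follows Lax's duality argument \cite{Lax}.
\medskip

{\em Remark 1}.\ \ Singular times cannot be avoided. Let $n=3$ and let $\Omega_0$ be a small ball.
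It has no core at first and develops one later \cite{Cui1}. By Theorem 1.1 and Lemma 2.1 below,
the same holds for all nearby tumors. At the first time when $K\neq\emptyset$, the set $K$ has
measure zero by Lemma 2.1, so all its points are singular.
\medskip

{\em Remark 2}.\ \ We do not prove that $\mathcal S(\theta)$ is locally finite, that the
conclusion of Theorem 1.2 holds for every initial tumor, or that $T(\theta)=\infty$.
\medskip

Theorems 1.1, 1.2 and 1.3 are proved in Sections 2, 3 and 4, respectively.

\section{The proof of Theorem 1.1}

Subsection 2.1 collects known facts about the obstacle problem. In Subsection 2.2 we prove Theorem
1.1. In Subsection 2.3 we study the derivative of the flow with respect to the initial tumor.

\subsection{Review of the obstacle problem}

If $u$ solves \eqref{O}, then $\tilde u(x,s)=u(x)\cos s$ solves
$\Delta\tilde u=\hs\cos s\,\chi_{\{\tilde u>0\}}$ for $|s|<1$. So the theory of the classical
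obstacle problem with a positive analytic right-hand side applies. We use the following facts.

(a) In a bounded $C^2$ domain, \eqref{O} has a unique solution. It satisfies
$0\leqslant u\leqslant1-\hs$, global $W^{2,q}$ estimates and interior $C^{1,1}$ estimates. Also
$\partial_{\bfn}u>0$ on $\partial\Omega$, and $u$ increases when $\Omega$ decreases.

(b) Every $x\in\Gamma$ is either regular or singular. Near a {\em regular} point, $K$ is the
closure of one side of an analytic hypersurface. At a {\em singular} point,
$u(x+y)=\hs q(y)+o(|y|^2)$ for a quadratic form $q\geqslant0$ with $\Delta q=1$. If solutions
converge locally uniformly, then limits of their singular points are singular. See
\cite{Ca1,Ca2,KN}.

(c) If the form $q$ in (b) has rank one, then $u(x+y)=\hs q(y)+O(|y|^{2+\alpha_0})$ for some
$\alpha_0>0$. This is due to Figalli and Serra \cite{FS} for a constant right-hand side, and it is
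\cite[Lemma 2.1]{FZ} in general.

The difference $w=u'-u$ of two solutions satisfies $\Delta w=w+\hs(\chi_K-\chi_{K'})$. The last
term has the sign of $w$ and is zero where $w=0$. Hence, using Kato's inequality,
\begin{equation}\label{kato}
w\Delta w\geqslant w^2,\qquad \Delta|w|\geqslant|w|+\hs|\chi_K-\chi_{K'}|.
\end{equation}

\subsection{Existence and uniqueness}

Let $S$ be the boundary of a bounded smooth domain and let $\bfm$ be its outward normal. For
$\rho$ small in $C(S)$, let $\Omega_\rho$ be the domain bounded by
$\{x+\rho(x)\bfm(x):x\in S\}$. We write $u_\rho$ and $K_\rho$ for the corresponding solution of
\eqref{O} and its zero set. By a {\em chart} we mean a set of such $\rho$ that is bounded in some
$C^{2+\alpha}(S)$, $\alpha>0$, and has small diameter in $C(S)$. By (a) we can fix smooth domains
$D'\Subset D$ such that $K_{\rho+s}\subset D'$ and $D\Subset\Omega_{\rho+s}$ for all $\rho$ in the
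chart and all small constants $s$.
\medskip

{\bf Lemma 2.1}\ \ {\em In a chart,
$\|\chi_{K_\rho}-\chi_{K_{\rho'}}\|_{L^1}\leqslant C\|\rho-\rho'\|_{C(S)}$. If
$\delta_k\downarrow0$ and $(\rho_k-\rho)/\delta_k\to\eta$ in $C(S)$, then
$$
\limsup_{k\to\infty}\delta_k^{-1}\|\chi_{K_{\rho_k}}-\chi_{K_\rho}\|_{L^1}
\leqslant C\|\eta\|_{L^2(S)}.
$$}

{\em Proof}.\ \ Let $w=u_{\rho'}-u_\rho$. Testing \eqref{kato} with a cutoff function gives
$\|\chi_{K_\rho}-\chi_{K_{\rho'}}\|_{L^1}\leqslant C\|w\|_{L^1(D)}$. At each point of
$\partial(\Omega_\rho\cap\Omega_{\rho'})$ one of the two solutions equals $1-\hs$, so
$|w|\leqslant C\|\rho-\rho'\|_{C(S)}$ there. The first assertion follows because $|w|$ is
subharmonic.

For the second, put $w_k=(u_{\rho_k}-u_\rho)/\delta_k$. After pulling back to a fixed domain,
$u_{\rho_k}\to u_\rho$ in $C^1$. Therefore
\begin{equation}\label{bv}
w_k=-\eta\,\bfm\cdot\nabla u_\rho+o(1)\quad\mbox{uniformly on }
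\partial(\Omega_{\rho_k}\cap\Omega_\rho).
\end{equation}
So $|w_k|$ is bounded, up to $o(1)$, by the harmonic function in $\Omega_\rho$ with boundary values
$|\eta\,\bfm\cdot\nabla u_\rho|$. On $D$ this function is at most $C\|\eta\|_{L^2}$. $\quad\Box$
\medskip

{\em Proof of Theorem 1.1}.\ \ For $h\in L^1(D')$, extended by zero, solve the linear problem
$$
\Delta u-u=\hs(1-h),\quad -\Delta\pi=\mu u-\nu h\ \mbox{ in }\Omega_\rho,\qquad
u=1-\hs,\quad\pi=0\ \mbox{ on }\partial\Omega_\rho .
$$
Put $\mathcal G(\rho,h)=-(\bfm\cdot\bfn)^{-1}\partial_{\bfn}\pi$, regarded as a function on $S$.
Define $F(\rho)$ by the same formula, with the harmonic extension of $\kappa$ in place of $\pi$.
Then \eqref{P} becomes
\begin{equation}\label{ev}
\rho_t=\gamma F(\rho)+\mathcal G(\rho,\chi_{K_\rho}).
\end{equation}

Write $\dot C^s$ for the little H\"older spaces on $S$, and let $j\geqslant0$ and
$0<\alpha<\beta<1$. The map $\mathcal G$ is affine in $h$, and it is smooth from
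$\dot C^{j+2+\beta}\times L^1(D')$ to $\dot C^{j+1+\beta}$. To see this, subtract from $u$ and
$\pi$ the potentials of their rough sources, cut off inside $D$. Then pull back by a
diffeomorphism that is the identity on $D$. What remains is a pair of Dirichlet problems with
regular data, to which Schauder theory applies. By Lemma 2.1, the last term of \eqref{ev} is
therefore locally Lipschitz from $\dot C^{j+2+\beta}$ to $\dot C^{j+1+\beta}$.

The term $F$ is the Hele-Shaw operator with surface tension. By \cite{ES1,ES2} it has the
quasilinear form $F(\rho)=-\mathcal A(\rho)\rho+\mathcal B(\rho)$. Here $\mathcal A$ and
$\mathcal B$ depend smoothly on $\rho\in\dot C^{j+2+\beta}$, $\mathcal B$ takes values in
$\dot C^{j+\beta}$, and $-\mathcal A(\rho)$ generates an analytic semigroup on $\dot C^{j+\alpha}$
with domain $\dot C^{j+3+\alpha}$.

Amann's theorem on quasilinear parabolic equations \cite[Section 12]{Am} requires only locally
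Lipschitz nonlinearities, so it applies to \eqref{ev}. For initial values in
$\dot C^{j+2+\beta'}$, $\beta<\beta'<1$, it gives a unique local solution, a locally uniform
existence time and Lipschitz dependence on the initial value. Since this holds for all
$j,\alpha,\beta$, the usual bootstrap (as in \cite{ES2}) shows that the solution from smooth data
stays smooth for as long as it exists at the level $j=0$. Changing charts gives the maximal
solution and assertion (2). The locally uniform existence time for $j=0$ gives assertion (1).
$\quad\Box$

\subsection{The derivative with respect to the initial tumor}

A {\em box} is a set $J\times Q'$ of the following kind. The interval $J$ is compact with rational
end points, and $Q'$ is obtained from $Q$ by restricting finitely many coordinates to closed
intervals with rational end points. We require that $\Omega^\theta(t)$ exists on $J\times Q'$ and
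is given there by functions $\rho(t,\theta)$ in a single chart. By Theorem 1.1, the relative
interiors of the countably many boxes cover $\{(t,\theta):t<T(\theta)\}$. In a box, $\rho$ is
continuous with values in $C^\infty(S)$. It is Lipschitz in $t$ and in any finite number of the
$\theta_i$.

We identify $e\in\R^N$ with the sequence $(e,0,0,\ldots)$. We call $e$ {\em rational} if its
coordinates are rational.
\medskip

{\bf Lemma 2.2}\ \ {\em For almost every $\theta$, the following holds in every box with
$\theta\in Q'$.

$(1)$ For all $N$ and $j$, the map $e\mapsto\rho(\cdot,\theta+e)$ from $\R^N$ to $C(J,C^j(S))$ is
differentiable at $e=0$. We denote its derivative in the direction $e$ by $\eta_e$.

$(2)$ For every $t\in J$, the functions $\eta_e(t)$ with $e$ rational are dense in
$C^\infty(S)$.}
\medskip

We call such $\theta$ {\em good}.
\medskip

{\em Proof}.\ \ By Theorem 1.1 and \eqref{ev}, the difference quotients are bounded in
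$C^1(J,C^{j+1})$, hence precompact in $C(J,C^j)$. Apply the theorems of Rademacher and Fubini to
the values of $\rho$ at a countable dense subset of $J\times S$. This identifies all limits of the
difference quotients and proves (1).

We show that (1) implies (2). Take difference quotients in the integrated form of \eqref{ev}.
Lemma 2.1 and Fatou's lemma show that $\eta_e$ is Lipschitz in $t$, and that for almost every $t$
and all $j$,
\begin{equation}\label{rem}
\|\partial_t\eta_e-A(t)\eta_e\|_{H^j}\leqslant C_j\|\eta_e(t)\|_{L^2}.
\end{equation}
Here $A(t)$ is the derivative of $\gamma F+\mathcal G(\cdot,h)$ at $\rho(t,\theta)$, with
$h=\chi_{K_{\rho(t,\theta)}}$ held fixed. For almost every $t$, \eqref{rem} holds for all rational
$e$ at once. So we may define an operator $B(t)$ by
$B(t)\eta_e(t)=\partial_t\eta_e-A(t)\eta_e$, extended by continuity and set equal to zero on the
$L^2$-orthogonal complement of these functions. It is strongly measurable in $t$ and uniformly
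bounded from $L^2$ to each $H^j$. By construction,
$$
\partial_t\eta_e=(A(t)+B(t))\eta_e .
$$

Next we describe $A(t)$. Let $\Sigma=\partial\Omega^\theta(t)$, and let $\Lambda$ be its
Dirichlet--Neumann operator. Under a normal displacement $\xi$ of $\Sigma$, with $h$ fixed, the
variations of $\kappa$, $p$ and $V$ satisfy
\begin{gather*}
\kappa'=-\tfrac1{n-1}(\Delta_\Sigma+|I\!I|^2)\xi,\qquad
p'|_\Sigma=\gamma\kappa'-\xi\partial_{\bfn}p,\\
V'=-\partial_{\bfn}p'-\xi\partial_{\bfn}^2p+\nabla_\Sigma p\cdot\nabla_\Sigma\xi .
\end{gather*}
Also $-\Delta p'=\mu u'$, where $\Delta u'=u'$ and $u'|_\Sigma=-\xi\partial_{\bfn}u$. Hence $V'$
equals $\frac{\gamma}{n-1}\Lambda\Delta_\Sigma\xi$ plus a pseudodifferential operator of order one
applied to $\xi$. The operator $\Lambda-\sqrt{-\Delta_\Sigma}$ has order zero
\cite[Chapter 12, Appendix C]{Ta}, so $[\Lambda,\Delta_\Sigma]$ has order one.

Multiply $\eta_e$ by $\bfm\cdot\bfn$ and by the square root of the area element of $\Sigma$
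relative to $S$. The resulting functions $\zeta_e$ satisfy
\begin{equation}\label{lin}
\zeta_t+A_0(t)\zeta=A_1(t)\zeta+B_1(t)\zeta .
\end{equation}
Here $A_0(t)$ is the operator
$-\frac{\gamma}{2(n-1)}(\Lambda\Delta_\Sigma+\Delta_\Sigma\Lambda)$ transported to $L^2(S)$. It is
self-adjoint, elliptic of order three, bounded below, and $C^1$ in $t$. The operator $A_1(t)$ has
order one, and $B_1$ has the same properties as $B$. By linear parabolic theory, the evolution
operator $\mathcal U(t,s)$ of \eqref{lin} is strongly continuous on each $H^j$, and it maps $L^2$
to $H^j$ for $t>s$.

Suppose that (2) holds at a time $t_1\in J$, and let $t_2>t_1$ lie in $J$. Let $\phi_2$ be a
distribution annihilating all $\zeta_e(t_2)$. For $s<t_2$, the function
$\phi(s)=\mathcal U(t_2,s)^*\phi_2$ belongs to $L^2$ and solves the adjoint equation. In
particular
$$
\|-\phi_s+A_0\phi\|_{L^2}\leqslant C\|\phi\|_{H^1}.
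$$
Since $\phi(t_1)$ is orthogonal to all $\zeta_e(t_1)$, it is zero. We now use the backward
uniqueness theorem of Lions and Malgrange \cite{LM}: for $A_0$ as above, a solution of
$\|y'+A_0y\|_{L^2}\leqslant C\|y\|_{H^{3/2}}$ that vanishes at the final time vanishes
identically. With time reversed, it gives $\phi(s)=0$ for $t_1\leqslant s<t_2$. Letting
$s\uparrow t_2$ we get $\phi_2=0$. So (2) holds at $t_2$.

Assertion (2) holds at $t=0$ by the choice of the $\psi_i$, and it does not depend on the chart.
It therefore propagates through any finite chain of boxes. $\quad\Box$

\section{The proof of Theorem 1.2}

Subsection 3.1 treats the linearized obstacle problem. In Subsection 3.2 we prove a weighted
inequality, which is applied in Subsection 3.3 to differences of solutions at singular points.
Theorem 1.2 is proved in Subsection 3.4. Throughout we work in a fixed chart.

\subsection{The linearized obstacle problem}

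We say that $w\in H^1_{\rm loc}$ {\em vanishes on} a compact set $K$ if it is a limit in
$H^1_{\rm loc}$ of functions that are zero near $K$. This holds if $w$ is continuous and zero on
$K$. It also holds if $|w|$ is bounded by a function that vanishes on $K$. For
$\varphi\in C(\partial\Omega_\rho)$, let $w_\rho[\varphi]$ be the solution of
$$
\Delta w=w\ \mbox{ in }\Omega_\rho\setminus K_\rho,\qquad
w\mbox{ vanishes on }K_\rho,\qquad w=\varphi\ \mbox{ on }\partial\Omega_\rho .
$$

In general the solution of an obstacle problem has only one-sided derivatives with respect to the
data \cite{Mi}. We isolate the exceptional domains as follows. By (a) and the maximum principle,
$w_\rho[1]$ decreases when $\rho$ increases. Put
$$
I(\rho)=\int_Dw_\rho[1]\,dx,\qquad I_\pm(\rho)=\lim_{s\downarrow0}I(\rho\pm s).
$$
Then $I_+\leqslant I\leqslant I_-$. By monotonicity, $I_+$ is lower semicontinuous and $I_-$ is
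upper semicontinuous with respect to uniform convergence, and
\begin{equation}\label{chain}
\rho'<\rho\mbox{ on }S\quad\Longrightarrow\quad I_+(\rho')\geqslant I_-(\rho).
\end{equation}
We call $\rho$ {\em ordinary} if $I_+(\rho)=I_-(\rho)$.
\medskip

{\bf Lemma 3.1}\ \ {\em Let $\rho$ be ordinary, $\delta_k\downarrow0$, and
$(\rho_k-\rho)/\delta_k\to\eta$ in $C(S)$. Then $w_k=(u_{\rho_k}-u_\rho)/\delta_k$ converges to
$w_\rho[-\eta\,\bfm\cdot\nabla u_\rho]$ in $H^1_{\rm loc}(\Omega_\rho)$.}
\medskip

{\em Proof}.\ \ By \eqref{kato} and \eqref{bv}, the $w_k$ are bounded uniformly and in
$H^1_{\rm loc}$. Let $w$ be a weak limit. Then $\Delta w=w$ outside $K_\rho$. By \eqref{bv} and the
maximum principle outside $D$, $w$ has the stated boundary values.

Fix $s>0$. For large $k$ we have $\rho_k>\rho-s$, so $w_k=0$ on $K_{\rho-s}$. By \eqref{kato},
$|w_k|\leqslant Cw_{\rho-s}[1]$, with $C$ independent of $s$. Since $\rho$ is ordinary,
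$w_{\rho-s}[1]$ decreases to $w_\rho[1]$ in $D$ as $s\downarrow0$. So
$|w|\leqslant Cw_\rho[1]$ in $D$, and $w$ vanishes on $K_\rho$. This identifies $w$.

Finally, for a cutoff function $\phi$, \eqref{kato} gives
$\int\nabla w_k\cdot\nabla(\phi^2w_k)+\phi^2w_k^2\leqslant0$, while equality holds for $w$. Hence
the convergence is strong. $\quad\Box$
\medskip

{\bf Lemma 3.2}\ \ {\em There is $r_0\in(0,1/4)$, depending only on the chart, with the following
property. Let $x\in K_\rho$ and $B_r(x)\Subset D$. Suppose that $W\in H^1(B_r(x))$ vanishes on
$K_\rho$ and solves $\Delta W=W$ in $B_r(x)\setminus K_\rho$. Then $W$ can be approximated in
$H^1(B_{r_0r}(x))$ by functions $w_\rho[\varphi]$, with $\varphi$ in any given dense subset of
$C(\partial\Omega_\rho)$.}
\medskip

{\em Proof}.\ \ Put $B=B_{2r_0r}(x)$ and $U=\Omega_\rho\setminus K_\rho$. By Caccioppoli's
inequality it suffices to approximate in $L^2(B)$. Let $h\in L^2(B)$ be orthogonal to all
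$w_\rho[\varphi]$, and let $\phi\in H^1_0(U)$ solve $\Delta\phi-\phi=h$ in $U$. Green's formula
gives $\partial_{\bfn}\phi=0$ on $\partial\Omega_\rho$. By unique continuation, $\phi=0$ in every
component of $U\setminus\overline B$ that reaches $\partial\Omega_\rho$.

Let $O$ be any other component. Then $\partial O\subset K_\rho\cup\partial B$, so
$u_\rho\leqslant C(r_0r)^2$ in $O$ by the $C^{1,1}$ bound and the maximum principle. Let $y\in O$
and $d={\rm dist}(y,B)$. The function $u_\rho-\frac{\hs}{2n}|\cdot-y|^2$ is subharmonic in
$O\cap B_d(y)$, positive at $y$ and nonpositive on $K_\rho$. So it is positive somewhere on
$\overline O\cap\partial B_d(y)$, which gives $d\leqslant Cr_0r$. If $r_0$ is small, $\phi$ is
therefore supported in $B_{r/2}(x)$. Then
$$
\int hW=-\int(\nabla\phi\cdot\nabla W+\phi W)=0,
$$
and the Hahn--Banach theorem completes the proof. $\quad\Box$

\subsection{A weighted inequality}

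Write $y=e^s\omega$ with $(s,\omega)\in\cC=\R\times\mathbb S^{n-1}$. If $w=|y|^2v$, then
$$
\Delta w=Lv,\qquad L=\partial_s^2+(n+2)\partial_s+\Delta_\omega+2n .
$$
We write $\|v(s)\|$ for the norm in $L^2(\mathbb S^{n-1})$, and we call $\{\omega_n=0\}$ the
equator. The form $-\langle Lv,v\rangle$ is indefinite. The next lemma says that it is positive
when $Lv$ is concentrated on the equator, and it measures the error in the general case.
\medskip

{\bf Lemma 3.3}\ \ {\em There are constants $c,C>0$ and a linear operator $M$ on $H^1(\cC)$ such
that, for every real $v\in H^1(\cC)$,
\begin{equation}\label{carl}
c\int_{\cC}v_s^2\leqslant-\langle Lv,v\rangle+\langle Lv,Mv\rangle .
\end{equation}
The function $Mv$ is zero on the equator, and
$$
|Mv(s,\omega)|+|\nabla Mv(s,\omega)|\leqslant C\int_{\R}(1+|s-s'|)^{-4}\|v(s')\|\,ds' .
$$}

{\em Proof}.\ \ Take the Fourier transform in $s$, with dual variable $\xi$. Then
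$$
\widehat{Lv}=(\Delta_\omega+z)\hat v,\qquad z=2n-\xi^2+i(n+2)\xi .
$$
Let $\lambda_k=k(k+n-2)$, so that $\lambda_2=2n$, and let $d_k={\rm Re}(\lambda_k-z)$. Then
$-\langle Lv,v\rangle$ is the integral over $\xi$ of
$\mathcal E=\sum_kd_k\|\hat v_k\|^2$, where $\hat v_k$ is the component of degree $k$. We have
$d_k\geqslant\xi^2$ for $k\geqslant2$. If $\xi^2\geqslant4n$, then $d_k\geqslant\xi^2/2$ for all
$k$.

Let $\hat v^0,\ldots,\hat v^n$ be the coefficients of $\hat v$ along the normalized harmonics
proportional to $1,\omega_1,\ldots,\omega_n$. It suffices to find Lipschitz functions
$\zeta_j(\xi)$ on the sphere, smooth in $\xi$ and zero on the equator, such that
\begin{equation}\label{freq}
c\,\xi^2\|\hat v\|^2\leqslant\mathcal E
+{\rm Re}\sum_{j=0}^n\overline{\hat v^j}\,\langle\widehat{Lv},\zeta_j\rangle
\qquad\mbox{for }0<\xi^2\leqslant5n .
\end{equation}
Indeed, we then multiply the $\zeta_j$ by a cutoff in $\xi$ that equals $1$ for
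$\xi^2\leqslant4n$ and $0$ for $\xi^2\geqslant5n$. Plancherel's theorem gives \eqref{carl}, where
$M$ is a convolution in $s$ with a rapidly decreasing kernel.

We split $L^2(\mathbb S^{n-1})$ into orthogonal subspaces invariant under $\Delta_\omega$. They
are the span of $\omega_n$; the space $X_0$ of even functions of $\omega_n$; the spaces
$\omega_jX_0$ for $1\leqslant j<n$; and the orthogonal complement of these. It is enough to prove
\eqref{freq} on each. The last one contains only harmonics of degree at least $2$, so it needs no
correction. On the first, let $Y$ be the normalized multiple of $\omega_n$. Then
$\xi^2|\hat v^n|^2=\mathcal E+(n+1)|\hat v^n|^2$, and we take $\zeta_n=(n+1)Y/(z-\lambda_1)$.

Consider now $X_0$ (put $m=0$) or $\omega_jX_0$ (put $m=1$). This space has an orthonormal basis of
real harmonics $Y_k$ of degrees $k=m,m+2,\ldots$. On the equator $Y_k=\tau_kZ$, where $Z$ is a
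fixed normalized harmonic of degree $m$ and $\tau_m\neq0$. By the trace theorem,
$\sum\tau_k^2/(1+\lambda_k)<\infty$. Put
$$
G=\sum_k\frac{\tau_k^2}{\lambda_k-z},\qquad
e_k={\rm Re}\,\frac1{\lambda_k-z}=\frac{d_k}{|\lambda_k-z|^2}.
$$
All the $e_k$ are smooth in $\xi$; in particular $e_2=((n+2)^2+\xi^2)^{-1}$. Write
$\widehat{Lv}=\sum b_kY_k$, and put $b=b_m/\tau_m$ and $b_k'=b_k-b\tau_k$, so that $b_m'=0$. Since
$\mathcal E=\sum e_k|b_k|^2$, we get
\begin{equation}\label{id}
\mathcal E-2\,{\rm Re}\,\bar b\,\langle\widehat{Lv},\zeta\rangle
=|b|^2\,{\rm Re}\,G+\sum_{k>m}e_k|b_k'|^2,
\end{equation}
where
$$
\zeta=\sum_{k>m}e_k\tau_k\Big(Y_k-\frac{\tau_k}{\tau_m}Y_m\Big).
$$
The function $\zeta$ is zero on the equator. To see that it is Lipschitz, let
$h=\sum_{k\geqslant3}\tau_kY_k/(\lambda_k-z)$, and let $\delta_{\rm eq}$ be the surface measure of
the equator. Then $-(\Delta_\omega+z)h$ equals $Z\delta_{\rm eq}$ plus a smooth function, so
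$h+|\omega_n|Y_m/(2\tau_m)\in W^{2,q}$ for all $q<\infty$. The same argument applies to the
$z$-derivatives of $h$. Since $\zeta-{\rm Re}\,h$ is a combination of $Y_m$ and $Y_2$ with smooth
coefficients, $\zeta$ is smooth in $\xi$ with values in the Lipschitz functions. Also
$b=(z-\lambda_m)\hat v^j/\tau_m$, so the left side of \eqref{id} has the form required in
\eqref{freq}.

On the other hand, $d_k\geqslant\xi^2$ for $k>m$ and
${\rm Im}\,G=(n+2)\xi\sum\tau_k^2|\lambda_k-z|^{-2}$. Hence
$$
\xi^2\|\hat v\|^2=\sum_k\frac{\xi^2|b_k|^2}{|\lambda_k-z|^2}
\leqslant\frac{2\xi\,{\rm Im}\,G}{n+2}|b|^2+2\sum_{k>m}e_k|b_k'|^2 .
$$
By symmetry in $\xi$, it remains to prove that
\begin{equation}\label{phase}
{\rm Re}\,G\geqslant c\,\xi\,{\rm Im}\,G\qquad\mbox{for }0<\xi\leqslant\sqrt{5n}.
\end{equation}

The function $\sum_k\tau_kY_k/(\lambda_k-z)$ is even, has trace $GZ$, and is mapped to
$Z\delta_{\rm eq}$ by $-(\Delta_\omega+z)$. On the upper hemisphere it is therefore a multiple of
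$$
Y_m\cdot{}_2F_1\big(a,a';a+a'+\tfrac12;1-\omega_n^2\big),\qquad
a=\frac{m-2-i\xi}2,\quad a'=\frac{m+n+i\xi}2,
$$
and its $\omega_n$-derivative at the equator is $-Z/2$. Gauss's connection formula at $\omega_n=0$
then gives
$$
G=\frac{\Ga(a)\,\Ga(a')}{4\,\Ga(a+\frac12)\,\Ga(a'+\frac12)},
$$
where $\Ga$ is Euler's function. By Euler's product, the argument of $\Ga(a)/\Ga(a+\frac12)$ is
$\sum_{l\geqslant0}[\arg(2a+2l+1)-\arg(2a+2l)]$, and similarly for $a'$. In the sum for $a$, the
arctangents coming from the factors with real parts $-l$ and $l$ cancel. We obtain
$$
\arg G=\frac\pi2-\vartheta_{3-m}-\vartheta_{n+m},\qquad
\vartheta_k=\sum_{l\geqslant0}(-1)^l\arctan\frac{\xi}{k+l}.
$$
The series is alternating with decreasing terms, so $c\,\xi\leqslant\vartheta_k<\pi/2$ in our range
of $\xi$. Since ${\rm Im}\,G>0$, it follows that $0<\arg G\leqslant\pi/2-c\,\xi$. This proves
\eqref{phase}. $\quad\Box$

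\subsection{Differences of solutions at a singular point}

We consider two situations, which correspond to ${\rm rank}\,q\geqslant2$ and ${\rm rank}\,q=1$ in
(b). Each involves a thin set $\cT$, a space $\cP$ of harmonic polynomials and an exponent
$\alpha$. We write $y=(y',y_n)$.

(I) $\cT=\{y\in\overline B_1:{\rm dist}(y,\mathcal N)\leqslant\ve|y|\}$, where $\mathcal N$ is a
subspace of codimension two. The space $\cP$ consists of the affine functions, so $\dim\cP=n+1$.
Here $\alpha=0$.

(II) $\cT=\{y\in\overline B_1:|y_n|\leqslant\ve|y|^{1+\alpha}\}$, where $0<\alpha<1$. The space
$\cP$ consists of the functions $\ell+y_n\,\beta\cdot y'$ with $\ell$ affine and
$\beta\in\R^{n-1}$, so $\dim\cP=2n$.

Let $|P|$ be the Euclidean norm of the coefficients of $P\in\cP$. Let $K_*\subset\cT$ be compact
and let $0<r^2\leqslant\ve$. Define $W_P=P+\phi$, where $\phi\in\dot H^1(\R^n)$ minimizes
$$
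\int_{\R^n}|\nabla\phi|^2+r^2\int_{B_1}(P+\phi)^2
$$
among the functions for which $P+\phi$ vanishes on $K_*$. Then $W_P$ is linear in $P$, it solves
$\Delta W_P=r^2\chi_{B_1}W_P$ outside $K_*$, and $\|\nabla(W_P-P)\|_{L^2}\leqslant C|P|$.
\medskip

{\bf Lemma 3.4}\ \ {\em In each of the two situations there is $\ve>0$, depending only on $n$,
$r_0$ and $\alpha$, with the following property. Let $w\in C^{1,1}(\overline B_{r_0})$ satisfy
\begin{equation}\label{class}
w\Delta w\geqslant0,\qquad \Delta w=r^2w\mbox{ outside }\cT,\qquad
w=O(|y|^{2+\alpha})\mbox{ as }y\to0 .
\end{equation}
Then $\|w-W_P\|_{H^1(B_{r_0})}>\ve|P|$ for every nonzero $P\in\cP$.}
\medskip

The constant in the last condition of \eqref{class} plays no role.
\medskip

{\em Proof}.\ \ Suppose that $|P|=1$ and $\|w-W_P\|_{H^1(B_{r_0})}\leqslant\ve$. We reach a
contradiction when $\ve$ is small.

{\em Situation} (I). Let $\|\cdot\|_R$ be the $L^2$ norm on $B_R$ for the normalized measure. We
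claim that if $\ve$ is small, $R\leqslant r_0$, and $\ell\neq0$ is affine with
$\|w-\ell\|_R\leqslant\frac14\|\ell\|_R$, then there is an affine $\ell'$ with
\begin{equation}\label{iter}
\|w-\ell'\|_{R/4}\leqslant\tfrac14\|\ell'\|_{R/4},\qquad
\|\ell'\|_{R/4}\geqslant\tfrac18\|\ell\|_R .
\end{equation}
Otherwise we rescale to $R=1$, $\|\ell\|_1=1$, and take counterexamples with $\ve\to0$. They are
bounded in $H^1_{\rm loc}$ because $w\Delta w\geqslant0$. A limit $h$ is harmonic outside
$\mathcal N$, hence everywhere, since $\mathcal N$ has zero capacity. Let $\ell'$ be the affine part
of $h$. By orthogonality, $\|\ell'-\ell\|_1$ and $\|h-\ell'\|_1$ are at most $\frac14$. So
$\|h-\ell'\|_{1/4}\leqslant\frac1{64}$ and $\|\ell'\|_{1/4}\geqslant\frac3{16}$. Thus \eqref{iter}
holds strictly for $h$, which is a contradiction.

The capacity of $\cT$ tends to zero with $\ve$, so $W_P\to P$ in $L^2(B_1)$, uniformly in $P$ and
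$K_*$. We may therefore iterate \eqref{iter}, starting from $R=r_0$ and $\ell=P$. This gives
$\|w\|_{4^{-k}r_0}\geqslant c\,8^{-k}$, which contradicts $w=O(|y|^2)$.

{\em Situation} (II). Write $P=\ell+y_n\,\beta\cdot y'$. On the cylinder,
$\cT=\{s\leqslant0,\ |\omega_n|\leqslant\ve e^{\alpha s}\}$. For a function $v$ on $\cC$ put
$$
[v]=\sup_s\frac{\|v(s)\|}{1+|s|},\qquad \|v(s)\|_*=\|v(s)\|+\|\nabla v(s)\| .
$$
Suppose that $Lv=F$ outside $\cT$. Let $\Psi$ be zero on the equator, with
$|\Psi|+|\nabla\Psi|\leqslant1+|s|$. Then
\begin{equation}\label{thin}
|\langle Lv,\Psi\rangle|\leqslant C\int_{\R}(1+|s|)
\Big(\ve^{1/2}e^{\alpha s/2}\chi_{\{s\leqslant1\}}\|v(s)\|_*+\|F(s)\|\Big)ds .
\end{equation}
To prove this, take a cutoff $\chi$ equal to $1$ near $\cT$, supported in
$\{s\leqslant1,\ |\omega_n|\leqslant2\ve e^{\alpha s}\}$, with
$|\nabla\chi|\leqslant C\ve^{-1}e^{-\alpha s}$. Since $|\Psi|\leqslant C|\omega_n|(1+|s|)$, we have
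$\|(\chi\Psi)(s)\|_*\leqslant C(1+|s|)\ve^{1/2}e^{\alpha s/2}$. Integration by parts bounds
$\langle Lv,\chi\Psi\rangle$, and the remaining part is $\int F(1-\chi)\Psi$. By Lemma 3.3,
\eqref{thin} applies to $\Psi=Mv/(C[v])$.

Now let $v=|y|^{-2}w$. Since $w\Delta w\geqslant0$, Caccioppoli's inequality bounds $\nabla v$ in
$L^2$ on each unit segment of the cylinder by $v$ on a larger segment. In particular, $v$ decays
exponentially in $H^1$ as $s\to-\infty$. Fix a radial cutoff $\varphi$ with
$0\leqslant\varphi\leqslant1$, equal to $1$ on $B_{r_0/2}$ and supported in $B_{r_0}$. Note that
$\|w\|_{H^1(B_{r_0})}\leqslant C$.

{\em Step 1: $[\varphi v]\leqslant C$.} We apply \eqref{carl} to $\varphi v$. From
$vLv\geqslant0$ we get $-\langle L(\varphi v),\varphi v\rangle\leqslant C$. Outside $\cT$,
$$
L(\varphi v)=r^2e^{2s}\varphi v+[L,\varphi]v .
$$
So \eqref{thin} and Caccioppoli's inequality give
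$$
\int(\varphi v)_s^2\leqslant C+C[\varphi v]+C\ve^{1/2}[\varphi v]^2 .
$$
Since $\varphi v=0$ for $s\geqslant0$, we have $[\varphi v]^2\leqslant C\int(\varphi v)_s^2$. As
$[\varphi v]$ is finite, the claim follows for small $\ve$.

{\em Step 2: $|\beta|\leqslant C\ve^{1/4}$.} Let $Y=\omega_n\,\beta\cdot\omega'$. Fix a nonzero
smooth function $\vartheta(s)\geqslant0$ with compact support in $\{s<\log(r_0/2)\}$. Let $k(s)$
solve $k''-(n+2)k'=\vartheta$ and vanish to the right of this support. Then $k$ and $k'$ are
bounded, and $L^*(kY)=\vartheta Y$. By \eqref{thin} and Step 1,
$$
\int_{\cC}\vartheta Yv=\langle Lv,kY\rangle=O(\ve^{1/2}).
$$
Next let $\Phi\in\dot H^1(\R^n)$ solve $\Delta\Phi=\vartheta Y|y|^{-n-2}$. It is smooth and odd in
$y_n$. Outside $\cT$ we have $\Delta(W_P-P)=r^2\chi_{B_1}W_P$. Splitting $\Phi$ with a cutoff
supported in $\{|y|\leqslant2,\ |y_n|\leqslant2\ve\}$, we obtain in the same way
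$$
\int_{\cC}\vartheta Y|y|^{-2}(W_P-P)=-\int_{\R^n}\nabla(W_P-P)\cdot\nabla\Phi=O(\ve^{1/2}).
$$
But $\int_{\cC}\vartheta Y|y|^{-2}P=c|\beta|^2$ with $c>0$, and $w$ is $\ve$-close to $W_P$. This
proves the claim. In particular,
\begin{equation}\label{close}
|\ell|\geqslant\tfrac12,\qquad\|w-W_\ell\|_{H^1(B_{r_0})}\leqslant C\ve^{1/4}.
\end{equation}

{\em Step 3: gluing.} Put $\tilde w=\varphi w+(1-\varphi)W_\ell$ and $\tilde v=|y|^{-2}\tilde w$.
Outside $B_1$, the function $W_\ell-\ell$ is harmonic with bounded energy. So $\tilde v$ decays
like $e^{-s}$ as $s\to+\infty$. Hence $\tilde v\in H^1(\cC)$, and $[\tilde v]\leqslant C$ by Step
1. The quantity $\langle L\tilde v,\tilde v\rangle$ differs from
$$
\big\langle\Delta w,\varphi|y|^{-n-2}w\big\rangle
+\big\langle\Delta W_\ell,(1-\varphi)|y|^{-n-2}W_\ell\big\rangle\geqslant0
$$
by terms supported in $B_{r_0}\setminus B_{r_0/2}$. These terms are bilinear in functions and
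first derivatives, and each has $w-W_\ell$ or its gradient as a factor. By \eqref{close},
$-\langle L\tilde v,\tilde v\rangle\leqslant C\ve^{1/4}$. Outside $\cT$ we have
$$
\Delta\tilde w=r^2\chi_{B_1}\tilde w+[\Delta,\varphi](w-W_\ell).
$$
So \eqref{thin} and \eqref{close} give
$|\langle L\tilde v,M\tilde v\rangle|\leqslant C\ve^{1/4}$. Now \eqref{carl} yields
$$
\int_{\cC}\tilde v_s^2\leqslant C\ve^{1/4}.
$$
On the other hand, for $|y|\geqslant2$ we have $\tilde w=\ell+O(|y|^{2-n})$, with a uniform
constant and $|\ell|\geqslant\frac12$. So there are fixed numbers $s_1<s_2$ with
$\|\tilde v(s_1)\|-\|\tilde v(s_2)\|\geqslant c>0$. This is a contradiction for small $\ve$.
$\quad\Box$

\subsection{The dimension count}

Let $Z\subset\R^d\times Q$ be compact, and let $E$ be a $d$-dimensional subspace of some $\R^N$
spanned by rational vectors. A sequence $(z_k,\theta_k)\in Z$ is {\em $E$-vertical} at
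$(z,\theta)\in Z$ if
$$
\theta_k-\theta\in E,\qquad 0<\delta_k:=|\theta_k-\theta|\to0,\qquad |z_k-z|=o(\delta_k).
$$
We call $(z,\theta)$ {\em transversal} if, for some such $E$, there is no $E$-vertical sequence at
$(z,\theta)$. The next lemma is a form of the classical cone criterion for rectifiability
\cite[3.3.5]{Fe}.
\medskip

{\bf Lemma 3.5}\ \ {\em For almost every $\theta$, only countably many $z$ give a transversal point
$(z,\theta)$ of $Z$.}
\medskip

{\em Proof}.\ \ For $j\in\mathbb N$, let $Z_{E,j}$ consist of those $(z,\theta)\in Z$ for which no
$(z',\theta')\in Z$ satisfies
$$
\theta'-\theta\in E,\qquad j|z'-z|<|\theta'-\theta|<1/j .
$$
These are countably many Borel sets, and they cover the transversal points. The set of $\theta$
over which $Z_{E,j}$ has an infinite fiber is analytic, hence measurable.

Restrict $\theta$ to a subset of diameter less than $1/j$ in a translate of $E$. There, any two
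points of $Z_{E,j}$ satisfy $|\theta'-\theta|\leqslant j|z'-z|$. So they form the graph of a
Lipschitz map from a bounded subset of $\R^d$ into a $d$-dimensional affine space. By the area
formula, almost every point of that space has finitely many preimages. Fubini's theorem completes
the proof. $\quad\Box$
\medskip

{\em Proof of Theorem 1.2}.\ \ Let $\mathcal S(\theta)$ be the set of times at which
$\Gamma^\theta(t)$ has a singular point. By (b), this set is relatively closed, and the interface
has the asserted form at all other times. It suffices to show that $\mathcal S(\theta)\cap J$ is
countable for almost every $\theta\in Q'$, where $J\times Q'$ is a fixed box. We write
$u^{t,\theta}=u_{\rho(t,\theta)}$.

In each of the sets $Z$ below, $t$ is one of the coordinates of $z$. Suppose that $\theta$ is good
and that $(z_k,\theta_k)$ is $E$-vertical at $(z,\theta)$. After passing to a subsequence,
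$(\theta_k-\theta)/\delta_k$ tends to a unit vector $e\in E$. Since $\rho$ is Lipschitz in $t$,
Lemma 2.2 gives
\begin{equation}\label{vert}
\big(\rho(t_k,\theta_k)-\rho(t,\theta)\big)/\delta_k\to\eta_e(t)\quad\mbox{in }C(S).
\end{equation}

{\em Step 1: times that are not ordinary.} For rational $q_1<q_2$, let $Z$ be the compact set of
$(t,\theta)\in J\times Q'$ with
$$
I_+(\rho(t,\theta))\leqslant q_1,\qquad I_-(\rho(t,\theta))\geqslant q_2 .
$$
Here $d=1$. Let $(t,\theta)\in Z$ with $\theta$ good. By Lemma 2.2 there is a rational $e$ with
$\eta_e(t)>0$ on $S$. Along an $\R e$-vertical sequence, \eqref{vert} would make
$\rho(t_k,\theta_k)$ and $\rho(t,\theta)$ strictly ordered for large $k$. This is impossible by
\eqref{chain}. So $(t,\theta)$ is transversal. By Lemma 3.5, for almost every $\theta$ the function
$\rho(t,\theta)$ is ordinary for all but countably many $t$.

{\em Step 2: covering the singular points.} Below, $\ve$ is the relevant constant of Lemma 3.4,
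the point $x$ ranges over $\overline{D'}$, and $r$ is a rational number with $r^2\leqslant\ve$ and
$0<r<{\rm dist}(D',\partial D)$.

Let $q$ range over a countable dense set of nonnegative quadratic forms of rank at least two. Let
$\lambda(q)>0$ be the second largest eigenvalue of $q$. Let $Z_{q,r}$ be the set of
$(t,x,\theta)$ such that
$$
|u^{t,\theta}(x+ry)-\hs r^2q(y)|\leqslant\hs r^2\ve^2\lambda(q)|y|^2
\qquad\mbox{for }|y|\leqslant1 .
$$
Here $z=(t,x)$ and $d=n+1$. The zero set of $u^{t,\theta}(x+r\,\cdot)$ in $\overline B_1$ lies in
the set $\cT$ of (I), where $\mathcal N$ is orthogonal to two leading eigenvectors of $q$.

Next cover $\mathbb S^{n-1}$ by finitely many compact coordinate patches. On each, choose
orthogonal matrices $O_a$, depending smoothly on $a$, that map the last basis vector to $a$. For
each patch and each rational $\alpha\in(0,1)$, let $Z_{\alpha,r}$ be the set of $(t,x,a,\theta)$
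such that
$$
|u^{t,\theta}(x+rO_ay)-\tfrac12\hs r^2y_n^2|\leqslant\tfrac12\hs r^2\ve^2|y|^{2+2\alpha}
\qquad\mbox{for }|y|\leqslant1 .
$$
Here $z=(t,x,a)$ and $d=2n$. The rescaled zero set now lies in the set $\cT$ of (II).

These are countably many compact sets. By (b) and (c), every singular point occurs in one of them.
In both cases
$$
d=\dim\cP .
$$

{\em Step 3: transversality.} Let $Z$ be one of the sets of Step 2. Let $(z,\theta)\in Z$, with
$\theta$ good and $\rho=\rho(t,\theta)$ ordinary. We show that this point is transversal. Put
$O=O_a$ in the second case, and let $O$ be the identity in the first. Define $W_P$ using
$$
K_*=\{y\in\overline B_1:u_\rho(x+rOy)=0\},
$$
and put
$$
w_e(y)=w_\rho[-\eta_e(t)\,\bfm\cdot\nabla u_\rho](x+rOy).
$$
By Hopf's lemma, $\bfm\cdot\nabla u_\rho>0$ on $\partial\Omega_\rho$. So Lemmas 2.2 and 3.2 show
that every $W_P$ can be approximated in $H^1(B_{r_0})$ by functions $w_e$ with $e$ rational. Do
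this for a basis of $\cP$. We obtain a linear map $P\mapsto e(P)$ into some $\R^N$, taking the
basis to rational vectors, such that
\begin{equation}\label{approx}
\|w_{e(P)}-W_P\|_{H^1(B_{r_0})}\leqslant\tfrac12\ve|P|\qquad\mbox{for all }P\in\cP .
\end{equation}
This map is injective, by Lemma 3.4 applied to $w=0$. Its range $E$ therefore has dimension $d$.

Suppose that there is an $E$-vertical sequence at $(z,\theta)$. Its limit direction is $e(P)$ for
some $P\neq0$. Let $x_k$ and $O_k$ be the points and matrices belonging to $z_k$, and consider
$$
w_k(y)=\delta_k^{-1}\big[u^{t_k,\theta_k}(x_k+rO_ky)-u^{t,\theta}(x+rOy)\big].
$$
The equation in \eqref{O} is invariant under rigid motions, and both points belong to $Z$. Hence
$w_k$ satisfies \eqref{class}. We have $|x_k-x|+|O_k-O|=o(\delta_k)$, and the solutions are
uniformly $C^{1,1}$ in $D$. So \eqref{vert} and Lemma 3.1 give $w_k\to w_{e(P)}$ in
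$H^1(B_{r_0})$. By \eqref{approx}, this contradicts Lemma 3.4 for large $k$. Thus $(z,\theta)$ is
transversal.

Now apply Lemma 3.5 to each set of Step 2. For almost every $\theta$, only countably many singular
points $(t,x)$ occur at ordinary times. By Step 1, only countably many times are not ordinary.
This proves Theorem 1.2. $\quad\Box$

\section{The proof of Theorem 1.3}

Let $n=3$, fix $\alpha\in(0,1)$, and put $X=\dot C^{5+\alpha}(\mathbb S^2)$. We use the following
results from \cite[Section 3]{Cui2}. Near the dormant ball, \eqref{P} is a parabolic equation
$\rho_t=G(\rho)$, where $G$ is smooth from a neighborhood of $0$ in $X$ to
$\dot C^{2+\alpha}(\mathbb S^2)$. The operator $G'(0)$ is diagonal in spherical harmonics, and its
spectrum consists of real eigenvalues tending to $-\infty$. For $\gamma<\gamma^*$ the largest
eigenvalue $a$ is positive.

Let $\Pi$ be the spectral projection belonging to $a$. Choose $\tau$ so large that
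$$
e^{a\tau}\geqslant4,\qquad\|e^{\tau G'(0)}(1-\Pi)\|_{L(X)}\leqslant\tfrac14e^{a\tau}.
$$
The time-$\tau$ map $\Phi$ is $C^1$ near $0$ in $X$, with $\Phi'(0)=e^{\tau G'(0)}$
\cite[Chapter 8]{Lu}. Consider the cone
$$
\mathcal K=\{h\in X:\|\Pi h\|\geqslant\|(1-\Pi)h\|\}.
$$
Let $\mathcal O$ be a sufficiently small closed ball about $0$. If $\rho,\rho'\in\mathcal O$ and
$\rho-\rho'\in\mathcal K$, then
$$
\Phi(\rho)-\Phi(\rho')\in\mathcal K,\qquad
\|\Pi(\Phi(\rho)-\Phi(\rho'))\|\geqslant2\|\Pi(\rho-\rho')\| .
$$
Let $\mathcal W$ be the closed set of points whose forward $\Phi$-orbit stays in $\mathcal O$. It
follows that no two distinct points of $\mathcal W$ differ by an element of $\mathcal K$.

Suppose that $\Omega^\theta(t)$ converges to a ball of radius $R_s$. Then there are a point
$x_1\in\mathbb Q^3$ and an integer $j$ such that $\Omega^\theta(j)-x_1$ is represented by an
element of $\mathcal W$. Fix $x_1$, $j$ and a box $J\times Q'$ with $j\in J$, whose chart is over
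the sphere $\partial B(x_1,R_s)$. Let $A$ be the compact set of $\theta\in Q'$ with this property.
It suffices to show that $A$ has measure zero.

Let $\theta\in A$ be good. By Lemma 2.2 there is a rational $e$ for which $\eta_e(j)$ lies in the
interior of $\mathcal K$. So $\theta$ is an isolated point of $A\cap(\theta+\R e)$. Hence
$(z,\theta)$ is a transversal point of $Z=[0,1]\times A$ for every $z\in[0,1]$. By Lemma 3.5, such
$\theta$ form a null set. This proves Theorem 1.3. $\quad\Box$

\begin{thebibliography}{99}
\small

\bibitem{Am} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value
problems, in {\em Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993,
9--126.

\bibitem{Bl} I. Blank, Sharp results for the regularity and stability of the free boundary in the
obstacle problem, {\em Indiana Univ. Math. J.} 50 (2001), 1077--1112.

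\bibitem{BC} H. Byrne and M. Chaplain, Growth of necrotic tumors in the presence and absence of
inhibitors, {\em Math. Biosci.} 135 (1996), 187--216.

\bibitem{Ca1} L. Caffarelli, The regularity of free boundaries in higher dimensions, {\em Acta
Math.} 139 (1977), 155--184.

\bibitem{Ca2} L. Caffarelli, The obstacle problem revisited, {\em J. Fourier Anal. Appl.} 4
(1998), 383--402.

\bibitem{CKM} C. Collins, I. Kim and S. Munoz, Space-time geometry of Hele-Shaw flow,
arXiv:2608.16509.

\bibitem{Cui1} S. Cui, Formation of necrotic cores in the growth of tumors: analytic results,
{\em Acta Math. Sci. Ser. B} 26 (2006), 781--796.

\bibitem{Cui2} S. Cui, Analysis of a free boundary problem modeling the growth of necrotic tumors,
arXiv:1902.04066.

\bibitem{CE} S. Cui and J. Escher, Asymptotic behaviour of solutions of a multidimensional moving
boundary problem modeling tumor growth, {\em Comm. Partial Differential Equations} 33 (2008),
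636--655.

\bibitem{CF} S. Cui and A. Friedman, Analysis of a mathematical model of the growth of necrotic
tumors, {\em J. Math. Anal. Appl.} 255 (2001), 636--677.

\bibitem{ES1} J. Escher and G. Simonett, Classical solutions for Hele-Shaw models with surface
tension, {\em Adv. Differential Equations} 2 (1997), 619--642.

\bibitem{ES2} J. Escher and G. Simonett, A center manifold analysis for the Mullins--Sekerka
model, {\em J. Differential Equations} 143 (1998), 267--292.

\bibitem{Fe} H. Federer, {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, Generic regularity of free boundaries for the
obstacle problem, {\em Publ. Math. IH\'ES} 132 (2020), 181--292.

\bibitem{FS} A. Figalli and J. Serra, On the fine structure of the free boundary for the classical
obstacle problem, {\em Invent. Math.} 215 (2019), 311--366.

\bibitem{FZ} F. Franceschini and W. Zato\'n, $C^\infty$ partial regularity of the singular set in
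the obstacle problem, {\em Anal. PDE} 18 (2025), 199--264; arXiv:2102.00923.

\bibitem{FH} A. Friedman and B. Hu, Asymptotic stability for a free boundary problem arising in a
tumor model, {\em J. Differential Equations} 227 (2006), 598--639.

\bibitem{Gr} H. Greenspan, Models for the growth of a solid tumor by diffusion, {\em Stud. Appl.
Math.} 51 (1972), 317--340.

\bibitem{Hao} W. Hao, J. Hauenstein, B. Hu, Y. Liu, A. Sommese and Y.-T. Zhang, Bifurcation for a
free boundary problem modeling the growth of a tumor with a necrotic core, {\em Nonlinear Anal.
Real World Appl.} 13 (2012), 694--709.

\bibitem{Kim} S. Kim, Generic regularity for the classical obstacle problem in dimension five,
arXiv:2611.39276.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, {\em Ann.
Scuola Norm. Sup. Pisa} (4) 4 (1977), 373--391.

\bibitem{Lax} P. Lax, A stability theorem for solutions of abstract differential equations, and
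its application to the study of the local behavior of solutions of elliptic equations,
{\em Comm. Pure Appl. Math.} 9 (1956), 747--766.

\bibitem{LW} Y. Li and Z. Wang, Minimal hypersurfaces for generic metrics in dimension 8,
arXiv:2205.01047.

\bibitem{LM} J.-L. Lions and B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes
paraboliques, {\em Math. Scand.} 8 (1960), 277--286.

\bibitem{Lu} A. Lunardi, {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems},
Birkh\"auser, 1995.

\bibitem{Mi} F. Mignot, Contr\^ole dans les in\'equations variationelles elliptiques, {\em J.
Funct. Anal.} 22 (1976), 130--185.

\bibitem{Mo} R. Monneau, On the number of singularities for the obstacle problem in two
dimensions, {\em J. Geom. Anal.} 13 (2003), 359--389.

\bibitem{Sch} D. Schaeffer, An example of generic regularity for a non-linear elliptic equation,
{\em Arch. Rational Mech. Anal.} 57 (1974), 134--141.

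\bibitem{Ta} M. Taylor, {\em Partial Differential Equations II}, Springer, 1996.

\end{thebibliography}

\end{document}
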